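\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\FPC}{\textup{FPC}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sA}{\mathbf{A}}
\newcommand{\sB}{\mathbf{B}}
\newcommand{\size}[1]{\langle #1\rangle}
\newcommand{\fsize}[1]{\langle #1\rangle_{\mathrm f}}
\newcommand{\val}{\operatorname{val}}

\title{Linear Programming in Fixed-Point Logic with Counting\\
by Averaging and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Anderson, Dawar and Holm that linear
optimisation over a well-described class of polytopes is expressible in
fixed-point logic with counting (\FPC) whenever the separation problem is.
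Their proof runs the ellipsoid method on a sequence of quotients of the
polytope, restarting each time the oracle tells two more variables apart. Ours
uses one run and no quotient. Each query is averaged on its way to the oracle,
each answer is sorted on its way back, and Chebyshev's sum inequality shows
that the sorted answer is a valid cut. We also include short, complete
derivations of the consequences for flows, cuts and maximum matchings.
\end{abstract}

\section{Introduction}

Fixed-point logic with counting (\FPC) was once a candidate answer to the
question of Chandra and Harel~\cite{CH82}, who asked for a logic that captures
polynomial time. Cai, F\"urer and Immerman~\cite{CFI92} showed that it falls
short, but it does express some sophisticated algorithms. Anderson, Dawar and
Holm~\cite{ADH13,ADH15} proved that it can optimise a linear function over any
well-described polytope for which it can define a separation oracle. They
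deduced that it defines the size of a maximum matching, which answered a
question of Blass, Gurevich and Shelah~\cite{BGS99}.

The difficulty in their theorem is that the classical reduction from
optimisation to separation~\cite{GLS88} works in $\QQ^n$, whereas the oracle
works in $\QQ^V$ for a set $V$ that the logic cannot order. Their solution is
\emph{folding}. Variables that the oracle has not yet distinguished are merged,
and the classical algorithm is run on the resulting projection of the polytope.
When an answer splits a class of variables, the run is abandoned and another
begins on a finer projection. The extensions to semidefinite programs by Dawar
and Wang~\cite{DW17} and to explicitly bounded convex sets by Atserias and
Fijalkow~\cite{AF23} also use folding. For explicitly given programs, Grohe et
al.~\cite{GKMS14} obtain a suitable quotient directly, by colour refinement of
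the constraint matrix. That matrix is not available in the oracle setting.

We show that no quotient is needed. We run the classical algorithm once, in
dimension $n=|V|$, and leave open which coordinate stands for which variable.
Given a query $z$, we assign to each variable the average of $z$ over the
coordinates it could still occupy, and pass this point $y$ to the oracle. If
the answer $d$ splits a class, we are still free to decide which coordinates
receive which entries of $d$. We put the large entries where $z$ is large. The
resulting vector $e$ satisfies
\[
  e^\top z \;\ge\; d^\top y,
\]
so it cuts off $z$ at least as strongly as $d$ cuts off $y$. At the end there
is a single numbering of $V$ that is consistent with all the answers. The logic
never has to define this numbering, because its existence already shows that
the run was legitimate. The proof occupies Section~\ref{sec:opt}.

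We use the same standard tools as~\cite{ADH13}: the classical reduction as a
black box, the usual size bound for vertices, and the Immerman--Vardi theorem.
One inequality replaces the identities for folded vectors, the bound on the
complexity of a folded polytope, the description of that polytope by separating
hyperplanes, the restarts, and the lifting of the solution. Several ingredients
are borrowed. Grouping variables by the oracle's answers, and averaging over
the groups, come from~\cite{ADH13}. Answering queries first and fixing the
instance afterwards is the resisting-oracle idea used for lower
bounds~\cite{NY83}. Cutting with the objective at feasible points is the
sliding objective method~\cite{BGT81}. The new step, to our knowledge, is the
sorting, which lets one run survive every split.

Sections~\ref{sec:cut}--\ref{sec:matching} derive the applications, with the
help of an observation recalled in Section~\ref{sec:sep}. They are included so
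that the matching theorem has a complete proof here, and we claim no new ideas
in them. The route is that of~\cite{ADH13}, through the reduction of Padberg
and Rao~\cite{PR82} to minimum odd cuts. For its longest step we substitute an
uncrossing argument in the manner of Goemans and Ramakrishnan~\cite{GR95}.

\section{Background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$. Index sets are finite and non-empty. For
$x\in\QQ^V$ and $S\subseteq V$, we write $x|_S$ for the restriction of $x$ to
$S$ and $x(S)$ for $\sum_{v\in S}x_v$.

\subsection{Logics and Structures}

The logic \FPC{} extends first-order logic by inflationary fixed points, an
ordered sort of numbers, and terms that count definable sets;
see~\cite{EF99,Ott97}. Tuples of number variables code numbers up to any fixed
polynomial in the size $|\sB|$ of the input structure $\sB$. We call a map
between structures \emph{definable} if it is given by an \FPC{} interpretation,
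possibly with parameters. We use three standard facts.
\begin{description}
\item[Composition.] Definable maps are closed under composition.
\item[Ordered data.] Every polynomial-time function of an ordered structure is
definable. This is the Immerman--Vardi theorem~\cite{Imm86,Var82}.
\item[Iteration.] Suppose a fixed definable map produces $X^t$ from $\sB$ and
$X^1,\dots,X^{t-1}$, and that the number and sizes of the $X^t$ are polynomial
in $|\sB|$. Then the whole sequence is definable: stage $t$ of an inflationary
fixed point adds the tuples of $X^t$, tagged with $t$.
\end{description}

\subsection{Numbers and Vectors}\label{sec:numbers}

A rational is coded by its sign and the bits of its numerator and denominator,
over an ordered sort of bit positions. For vectors and matrices, these
relations take further arguments from the index sets, which need not be
ordered. The vectors we construct are kept in lowest terms, with no superfluous
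bit positions. We write $\size{x}$ for the \emph{size} of $x$, the total bit
length of its entries.

A single entry is ordered data, so arithmetic and comparison of entries are
definable. So is \emph{sorting}. For a definable set $S\subseteq V$, the $r$th
smallest entry of $x|_S$ is
\[
  \min\bigl\{x_v \;\big|\; v\in S \text{ and }
     \#\{u\in S\mid x_u\le x_v\}\ge r\bigr\}.
\]
This selects a value, and requires no choice among the $v$ that attain it. The
sorted list is ordered data, so sums, means and maxima over definable sets are
definable too (cf.~\cite{Hol10}).

\subsection{Linear Programming}\label{sec:lp}

A \emph{polytope} $P\subseteq\QQ^V$ is the solution set of finitely many
rational constraints $a^\top x\le\beta$. It may be empty, unbounded or of less
than full dimension. Its \emph{facet complexity} $\fsize{P}$ is the least
$\varphi$ such that $P$ can be described by constraints each of size at most
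$\varphi$. A vector $d$ \emph{separates} $y$ from $P$ if $d^\top y>d^\top x$
for all $x\in P$.

Every polytope has the form $\mathrm{conv}(S_1)+\mathrm{cone}(S_2)$ for finite
sets $S_1,S_2$ of vectors of size at most $4|V|^2\fsize{P}$
\cite[Lemma~6.2.4]{GLS88}. So if $P$ is non-empty and $c^\top x$ is bounded
above on $P$, then the maximum is attained in $S_1$, and its size is polynomial
in $\fsize{P}+\size{c}$.

\subsection{Representation}

A \emph{representation} of a class of polytopes is an isomorphism-invariant map
$\nu$ from the finite structures of some vocabulary onto the class. It is
\emph{well described} if $\fsize{\nu(\sA)}$ is bounded by a polynomial in
$|\sA|$. When $\nu(\sA)\subseteq\QQ^V$ and $y\in\QQ^V$, we regard $(\sA,y)$ as
one structure, in which $V$ is the index sort of $y$. The following notions are
those of~\cite{ADH13}.

\begin{definition}
The \emph{separation problem} for $\nu$ is expressible in \FPC{} if some
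definable map takes $(\sA,y)$ to a vector $\Sigma(y)$ which is $0$ if
$y\in\nu(\sA)$, and otherwise separates $y$ from $\nu(\sA)$ and has
$\|\Sigma(y)\|_\infty=1$.
\end{definition}

\begin{definition}
The \emph{linear optimisation problem} for $\nu$ is expressible in \FPC{} if
some definable map takes $(\sA,c)$ to a pair $(f,y)$ as follows. If $c^\top x$
is unbounded above on $\nu(\sA)$, then $f=1$. Otherwise $f=0$ and, unless
$\nu(\sA)$ is empty, $y$ is a point of $\nu(\sA)$ maximising $c^\top x$.
\end{definition}

\section{Expressing Separation in \FPC}\label{sec:sep}

The logic cannot choose a violated constraint, but it can add violated
constraints together. This observation from~\cite{ADH13} is needed only for the
applications.

\begin{prop}\label{prop:sum}
Suppose that from $(\sA,y)$ one can define a family of constraints, all valid
on $\nu(\sA)$, of which at least one is violated by $y$ whenever
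$y\notin\nu(\sA)$. Then the separation problem for $\nu$ is expressible in
\FPC.
\end{prop}

\begin{proof}
If $y$ violates no member of the family, return $0$. Otherwise let
$a^\top x\le\beta$ be the sum of the violated members, so that
$a^\top y>\beta\ge a^\top x$ for all $x\in\nu(\sA)$. If $a\ne0$, return
$a/\|a\|_\infty$. If $a=0$, then $\nu(\sA)$ is empty and we return the all-ones
vector.
\end{proof}

\section{Reducing Optimisation to Separation in One Run}\label{sec:opt}

From the classical theory we need only that a separation oracle suffices to
find a point of a non-empty polytope in an ordered space.

\begin{thm}[{\cite[Theorem~6.4.9]{GLS88}}]\label{thm:gls}
There is a deterministic oracle machine $M$ such that for every polynomial $p$
there is a polynomial $q$ with the following property. Let $F\subseteq\QQ^n$ be
a non-empty polytope and let $N\ge\max(n,\fsize{F})$. Run $M$ on $(n,N)$,
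written in unary, and answer each query $z\notin F$ with a vector of size at
most $p(N+\size{z})$ that separates $z$ from $F$. Then $M$ queries a point of
$F$ within $q(N)$ steps.
\end{thm}

Here $M$ is the cited algorithm with objective $0$, arranged so that it
normalises the answers itself, never repeats a query, and queries its output
before halting. The polynomial $p$ is the customary bound on the length of an
oracle's answers. Our goal is the main theorem of~\cite{ADH13}.

\begin{thm}[Optimisation to Separation]\label{thm:main}
Let $\nu$ be a well-described representation of a class of polytopes. If the
separation problem for $\nu$ is expressible in \FPC, then so is the linear
optimisation problem for $\nu$.
\end{thm}

When the input lists all the constraints, Proposition~\ref{prop:sum} applies to
that list, and we obtain the following special case.

\begin{thm}[Explicit Optimisation]\label{thm:explicit}
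Linear optimisation is expressible in \FPC{} for polytopes
$\{x\mid Ax\le b\}$ represented by the matrix $A$ and the vector $b$.
\end{thm}

The idea of the proof is visible with two variables $u$ and $v$. Suppose the
first query of $M$ is $z=(0,2)$. We cannot say which entry belongs to $u$, so
we ask the oracle about the point $y_u=y_v=1$. Suppose it answers $d_u=1$,
$d_v=-1$. Folding would add these entries, obtain $0$, and restart. We instead
declare $u$ to be the second coordinate and answer $e=(-1,1)$. This is a valid
answer, since $e^\top z=2\ge0=d^\top y$.

\subsection{Rearranging}

Let $S\subseteq V$ and $I\subseteq[n]$ have the same cardinality $m\ge1$, and
let $d\in\QQ^S$ and $z\in\QQ^I$. The \emph{rearrangement of $d$ along $z$} is
the vector $e\in\QQ^I$ that has, for each $r$, the $r$th smallest entry of $d$
in the position of the $r$th smallest entry of $z$. Ties in $z$ are broken by
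the order of $I$. No order on $S$ is involved.

\begin{prop}[Chebyshev's sum inequality~\cite{HLP52}]\label{prop:cheb}
The rearrangement satisfies $e^\top z\ge d(S)\cdot z(I)/m$.
\end{prop}

\begin{proof}
Since $e$ and $z$ are similarly ordered and $e(I)=d(S)$,
\[
  0\le\sum_{i<j}(e_i-e_j)(z_i-z_j)=m\,e^\top z-d(S)\,z(I). \qedhere
\]
\end{proof}

\subsection{Searching without an Order}

The next lemma is Theorem~\ref{thm:gls} for an unordered set of variables. The
target $F$ need not be definable.

\begin{lem}\label{lem:search}
Consider structures $\sB$ with a sort $V$. Let $D$ be a definable map taking
$\sB$ and $y\in\QQ^V$ to a vector $D(y)\in\QQ^V$, and let $N\ge|\sB|$ be given
by a fixed polynomial in $|\sB|$. Then one can define from $\sB$ a list
$y^1,\dots,y^T$ of points of $\QQ^V$ with the following property. If
$F\subseteq\QQ^V$ is a non-empty polytope with $\fsize{F}\le N$, and $D(y)$
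separates $y$ from $F$ for every $y\notin F$, then some $y^t$ lies in $F$.
\end{lem}

\begin{proof}
Let $n=|V|$. An interpretation enlarges its input only polynomially. Hence
there is a polynomial $p$, depending only on $D$, such that
$\size{D(y)}\le p(N+\size{z})$ whenever each entry of $y$ is the mean of some
entries of $z\in\QQ^n$. Take $q$ from Theorem~\ref{thm:gls}.

Run $M$ on $(n,N)$ for $q(N)$ steps, or until it halts or gets stuck. For its
$t$th query $z^t\in\QQ^n$ we construct $y^t,d^t\in\QQ^V$ and an answer
$e^t\in\QQ^n$. Call $(d^1_v,\dots,d^{t-1}_v)$ the current \emph{history} of a
variable $v\in V$, and $(e^1_i,\dots,e^{t-1}_i)$ that of a coordinate
$i\in[n]$. For each history $h$ that occurs, let $V_h$ and $I_h$ be the sets of
variables and of coordinates that have it.
\begin{enumerate}
\item \emph{Average.} For each $h$ and $v\in V_h$, put
  $y^t_v:=z^t(I_h)/|I_h|$.
\item \emph{Ask.} Put $d^t:=D(y^t)$.
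\item \emph{Sort.} For each $h$, let $e^t|_{I_h}$ be the rearrangement of
  $d^t|_{V_h}$ along $z^t|_{I_h}$.
\end{enumerate}
These steps make sense because $|V_h|=|I_h|$ for every $h$. This holds at the
start, when all histories are empty. It is preserved because $e^t|_{I_h}$ and
$d^t|_{V_h}$ have the same entries with the same multiplicities.

\medskip\noindent\emph{Correctness.}
Let $T$ be the number of queries. Since $|V_h|=|I_h|$ still holds after the
last one, some bijection $\lambda:[n]\to V$ preserves the final histories. That
is, $e^t=d^t\circ\lambda$ for every $t\le T$. Given $F$ as in the statement,
put $F':=\{x\circ\lambda\mid x\in F\}\subseteq\QQ^n$. This is $F$ with its
variables renamed, so it is a non-empty polytope with $\fsize{F'}\le N$.

Suppose that no $y^t$ lies in $F$. Then for all $t\le T$ and $x\in F$,
\[
  (e^t)^\top z^t\;\ge\;(d^t)^\top y^t\;>\;(d^t)^\top x
  \;=\;(e^t)^\top(x\circ\lambda).
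\]
The first inequality is Proposition~\ref{prop:cheb}, summed over the histories
current at query $t$, and the second is the hypothesis on $D$. Thus every $e^t$
separates $z^t$ from $F'$, and in particular $z^t\notin F'$. Also
$\size{e^t}=\size{d^t}\le p(N+\size{z^t})$. So $M$ has received legitimate
answers for $F'$ throughout, and has not queried a point of $F'$ within $q(N)$
steps. This contradicts Theorem~\ref{thm:gls}.

\medskip\noindent\emph{Definability.}
Suppose $d^s$ and $e^s$ are given for $s<t$. The existence and the value of
$z^t$ are polynomial-time functions of the ordered data
$n,N,e^1,\dots,e^{t-1}$, and so are definable. A variable $v$ and a coordinate
$i$ have the same history when $d^s_v=e^s_i$ for all $s<t$, which is a
definable condition. So step~1 takes a mean over a definable set, and step~2 is
a composition. In step~3, for $i\in I_h$, count the $j\in I_h$ with
$(z^t_j,j)\le(z^t_i,i)$ lexicographically. If there are $r$ of them, then
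$e^t_i$ is the $r$th smallest entry of $d^t|_{V_h}$, which is definable by
Section~\ref{sec:numbers}. Finally, there are at most $q(N)$ queries, each of
size at most $q(N)$, so all the vectors have polynomial size. The list is
therefore definable by iteration.
\end{proof}

\subsection{From Searching to Optimising}

It remains to aim the search at the optimal points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sB=(\sA,c)$ and $P=\nu(\sA)$, and let $\Sigma$ express the separation
problem. Membership in $P$ is defined by $\Sigma(y)=0$, so the map
\[
  D(y):=\begin{cases}\Sigma(y)&\text{if }y\notin P,\\
                     -c&\text{if }y\in P\end{cases}
\]
is definable. By Section~\ref{sec:lp} there is an integer $\ell$, given by a
fixed polynomial in $|\sB|$, such that the maximum of $c^\top x$ on $P$, if it
exists, has size at most $\ell$ and is less than $2^\ell$. Let $\gamma$ be this
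maximum if it exists, and $2^\ell$ otherwise. Put
\[
  F:=\{x\in P\mid c^\top x\ge\gamma\}.
\]
Then $F$ is non-empty if $P$ is, and $\fsize{F}\le N$ for some $N\ge|\sB|$
given by a fixed polynomial in $|\sB|$. Moreover, $D(y)$ separates every
$y\notin F$ from $F$. For $y\notin P$ this holds because $F\subseteq P$. For
$y\in P\setminus F$ it holds because $c^\top y<\gamma\le c^\top x$ for all
$x\in F$.

Form the list of Lemma~\ref{lem:search} from $D$ and $N$; this does not require
knowing $\gamma$. If no listed point lies in $P$, then $P$ is empty and we
output $(0,0)$. Otherwise let $y$ be the first listed point of $P$ with the
greatest objective value. By the lemma, $c^\top y\ge\gamma$. If
$c^\top y\ge2^\ell$, then no maximum exists, so the objective is unbounded and
we output $(1,0)$. If $c^\top y<2^\ell$, then $\gamma<2^\ell$, so $\gamma$ is
the maximum, $y$ attains it, and we output $(0,y)$. All these tests are
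definable.
\end{proof}

\section{Application: Maximum Flow and Minimum Cut}\label{sec:cut}

Let $(U,w)$ be a graph with capacities $w:U\times U\to\QQ_{\ge0}$. The
\emph{value} of $X\subseteq U$ is $\val(X):=\sum_{u\in X,\,v\notin X}w(u,v)$.
Comparing the contribution of each pair $(u,v)$ to the two sides gives
\begin{equation}\label{eq:sub}
  \val(X\cap Y)+\val(X\cup Y)\le\val(X)+\val(Y).
\end{equation}
For $s\ne t$, an \emph{$(s,t)$-cut} is a set containing $s$ but not $t$.
By~\eqref{eq:sub}, the $(s,t)$-cuts of minimum value are closed under
intersection. So one of them, $K_{s,t}$, is contained in all the others.

\begin{thm}\label{thm:cut}
A maximum $(s,t)$-flow and the cut $K_{s,t}$ are definable from $(U,w)$, $s$
and $t$.
\end{thm}

\begin{proof}
For a non-empty set $R\subseteq U\setminus\{s\}$, consider the linear program
in $g\in\QQ^{U\times U}$ that maximises the net flow out of $s$, subject to
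$0\le g\le w$ and conservation at every vertex outside $R\cup\{s\}$. It is
explicit, so Theorem~\ref{thm:explicit} defines an optimal flow and its value
$\mu(R)$. By the max-flow min-cut theorem~\cite{FF56}, $\mu(R)$ is the least
value of a set that contains $s$ and avoids $R$. A vertex $v\ne s$ lies in
$K_{s,t}$ exactly when no minimum $(s,t)$-cut avoids it, that is, when
$\mu(\{t,v\})>\mu(\{t\})$.
\end{proof}

\section{Application: Minimum Odd Cut}\label{sec:odd}

Now let $w$ be symmetric, and let $b\in\NN^U$ have $b(U)$ even. Call
$X\subseteq U$ \emph{odd} or \emph{even} according to the parity of $b(X)$. A
set and its complement have the same parity and the same value. Applying
\eqref{eq:sub} to $X$ and $U\setminus Y$ therefore gives
\begin{equation}\label{eq:posi}
  \val(X\setminus Y)+\val(Y\setminus X)\le\val(X)+\val(Y).
\end{equation}
The next theorem is proved in~\cite{ADH13} by repeated contraction. Our choice
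of $s$ and $t$ follows the method of~\cite{GR95}, which applies to general
submodular functions; see also~\cite[Section~2]{NSZ19}.

\begin{thm}\label{thm:odd}
If there is an odd set, then some $K_{s,t}$ is odd and has minimum value among
the odd sets.
\end{thm}

\begin{proof}
Let $\alpha$ be the least value of an odd set, and let $W$ be inclusion-minimal
among the odd sets of value $\alpha$. The families
\[
  \{X\subsetneq W\mid\val(X)\le\alpha\}
  \qquad\text{and}\qquad
  \{X\subseteq U\setminus W\mid\val(X)<\alpha\}
\]
consist of even sets. We claim that each has an even union. Choose a subfamily
with the same union and least total cardinality. If two distinct members $X,Y$
met, then by~\eqref{eq:posi} we could replace $X$ by $X\setminus Y$, or $Y$ by
$Y\setminus X$, without leaving the family or changing the union. So the
members are disjoint, and the claim follows.

Since $W$ and $U\setminus W$ are odd, some $s\in W$ lies in no set of the first
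family, and some $t\notin W$ lies in no set of the second. Let $K=K_{s,t}$. The
complement of $K\cup W$ contains $t$ and avoids $W$, so
$\val(K\cup W)\ge\alpha$. By~\eqref{eq:sub}, the $(s,t)$-cut $K\cap W$ has
value at most $\val(K)$, and hence $K\subseteq W$. Also $\val(K)\le\alpha$,
because $W$ is an $(s,t)$-cut. As $s\in K$, the choice of $s$ forces $K=W$.
\end{proof}

\section{Application: Maximum Matching}\label{sec:matching}

Let $G=(V,E)$ be an undirected graph and $b\in\NN^V$. Write $\delta(v)$ for the
set of edges at $v$, and $E[W]$ for the set of edges inside $W$. A
\emph{$b$-matching} is a vector $y\in\NN^E$ with $y(\delta(v))\le b_v$ for all
$v$. By Edmonds' theorem~\cite{Edm65} (see also \cite[Chapter~31]{Sch03}), the
convex hull of the $b$-matchings is given by
\begin{align}
  y_e\ge0,\quad y(\delta(v))&\le b_v
     &&\text{for } e\in E,\ v\in V,\label{eq:deg}\\
  b(W)-2y(E[W])&\ge1
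     &&\text{for } W\subseteq V \text{ with } b(W)\text{ odd}.\label{eq:odd}
\end{align}

\begin{thm}
The maximum of $c^\top y$ over the $b$-matchings $y$ of $G$ is definable from
$G$, $b$ and $c\in\QQ^E$. In particular, \FPC{} expresses the size of a maximum
matching and the existence of a perfect matching.
\end{thm}

\begin{proof}
We may assume $E\ne\emptyset$. The polytope above is well described, so by
Theorem~\ref{thm:main} it suffices to supply a family of constraints as in
Proposition~\ref{prop:sum}. If $y$ violates one of the
constraints~\eqref{eq:deg}, take those constraints.

Otherwise, following~\cite{PR82}, let $U=V\cup\{r\}$ for a new vertex $r$, and
put $b_r=b(V)$, so that $b(U)$ is even. Define symmetric capacities by
$w(u,v)=y_{uv}$ for $uv\in E$, by $w(v,r)=b_v-y(\delta(v))$ for $v\in V$, and
by $0$ elsewhere. These are non-negative, and
\[
  \val(W)=b(W)-2y(E[W])\qquad\text{for all } W\subseteq V.
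\]
Let $W_{s,t}$ be whichever of $K_{s,t}$ and its complement avoids $r$. By
Theorem~\ref{thm:cut}, the constraints~\eqref{eq:odd} for the odd sets
$W_{s,t}$ form a definable family. If $y$ is outside the polytope, then some
odd set has value less than $1$. By Theorem~\ref{thm:odd}, so does some odd
$W_{s,t}$, and $y$ violates its constraint.

For ordinary matchings, take $b$ and $c$ to be all-ones vectors. A perfect
matching exists exactly when the maximum is $|V|/2$.
\end{proof}

\section{Conclusion}

The classical reduction from optimisation to separation does not need its
variables to be numbered in advance. It is enough that some numbering explains
the answers afterwards, and averaging and sorting guarantee this. We close with
two remarks on the scope of the argument.

\paragraph{Other algorithms.}
Lemma~\ref{lem:search} uses nothing about $M$ beyond Theorem~\ref{thm:gls}. Any
deterministic cutting-plane method with that guarantee will serve, even one
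whose steps depend on the order of the coordinates. The simulation makes one
oracle call for each query of the method.

\paragraph{Convex programming.}
The inequality $e^\top z\ge d^\top y$ does not involve the feasible set, and
renaming variables preserves distances and volumes. We therefore expect that
the same simulation can replace folding in the results on weak separation
in~\cite{DW17,AF23}. We have not carried this out here.

\end{document}
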